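\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of the Yaskin--Zhang theorem]{A short proof of the Yaskin--Zhang theorem on non-central sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaskin and Zhang proved that a planar convex body is determined by the lengths of its chords that support one of two suitably placed convex bodies in its interior. We give a short proof, based on one inequality for a supporting line and a telescoping sum. It needs no smoothness, and it applies whenever the inner sets have finitely many, but at least one, common outer supporting lines. We also reprove their extension of the theorem to sums and differences of powers of radial functions.
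\end{abstract}

\maketitle

\section{Introduction}

A basic question of Geometric Tomography is which families of sections carry enough information to identify a convex body. By the classical theorem of Minkowski and Funk, the volumes of the hyperplane sections through the origin suffice for origin-symmetric bodies; see \cite{Ga}. Without symmetry one point is not enough, but Falconer \cite{F1} and Gardner \cite{Ga1} showed that two interior points are.

Much less is known when the hyperplanes are tangent to a ball. The following question is due to Barker and Larman \cite{BL}.

\begin{prob}\label{BL}
Suppose that a ball lies in the interior of two convex bodies $K,L\subset\R^n$, and that every hyperplane tangent to it cuts $K$ and $L$ in sets of the same $(n-1)$-dimensional volume. Must $K$ and $L$ coincide?
\end{prob}

The answer is affirmative for polytopes \cite{Y}, and in the plane when $L$ is a disk concentric with the given one \cite{Sa,BL}. Recent work on bodies of revolution in $\R^4$ can be found in \cite{HR,H}. The general case is open. Yaskin and Zhang \cite{YZ} considered a version with two inner bodies, whose planar form is as follows.

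\begin{prob}\label{YZ}
Suppose that convex bodies $D_1$ and $D_2$ lie in the interior of two convex bodies $K,L\subset\R^2$, and that every line supporting $D_1$ or $D_2$ cuts $K$ and $L$ in chords of the same length. Must $K$ and $L$ coincide?
\end{prob}

They answered it affirmatively for the pairs $D_1,D_2$ that they call admissible, such as two disks neither of which contains the other \cite[Theorem 3.1]{YZ}; see also \cite[Chapter 3]{Z}. Their proof adapts the measure $|y|^{-1}\,dx\,dy$ used for point X-rays \cite[Section 5.2]{Ga}. This measure is only approximately preserved when the chords roll along a curve. The error is controlled by a change of variables and a second order expansion of the support functions, and the iterated images of a piece of $K\triangle L$ are then shown to have infinite total measure. This gives $\partial K=\partial L$ near one point, and a last step spreads the equality along the boundary.

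In Section 3 we give a proof that uses no measure and no derivatives. Two chords of equal length on the same line differ by a shift. We follow this shift along a chain of chords that support $D_1$ and $D_2$ in turn. At each link its relative change is at most a constant times the angle between the two chords. The chords always turn the same way, so these angles have a finite sum, and the shift tends to zero only if it was zero from the start. In Section 4 the same two lemmas give the more general result \cite[Theorem 3.3]{YZ}, again without smoothness.

The chain of chords is not new. It is the standard device for point X-rays (see \cite{F1,Ga1,Ga}), and for two inner bodies it appears in Step 2 of the proof of \cite[Theorem 3.3]{YZ}. Summing relative errors along an orbit is the familiar bounded distortion argument of one-dimensional dynamics, which goes back to Denjoy. The growth estimate in Section 4 is in the spirit of Falconer's stable manifold approach to point X-rays \cite{F1,F2}. No result of these papers is used below.

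\section{Definitions and preliminaries}

We need only elementary facts about convex sets, for which we refer to \cite{Sch}. A {\it convex body} is a compact convex set with interior points. Throughout, $K$ and $L$ are convex bodies in $\R^2$, and $D_1$, $D_2$ are non-empty compact convex sets in the interior of $K\cap L$. Comparing the radial functions of $K$ and $L$ at a common interior point, we see that $\partial K\subset\partial L$ implies $K=L$, and that if $\partial K\cap\partial L=\emptyset$, then one body lies in the interior of the other.

For $\theta\in\R$ and $j=1,2$, put $v(\theta)=(\cos\theta,\sin\theta)$, $u(\theta)=(\sin\theta,-\cos\theta)$, and
$$
h_j(\theta)=\max_{c\in D_j}\langle c,u(\theta)\rangle,\qquad
H_j(\theta)=\{x:\langle x,u(\theta)\rangle=h_j(\theta)\}.
$$
The {\it support function} $h_j$ is Lipschitz. We call $\theta$ a {\it common angle} if $h_1(\theta)=h_2(\theta)$. Common angles correspond to the lines that support both sets and leave them on the same side.

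We orient the {\it supporting line} $H_j(\theta)$ by $v(\theta)$. Each of the chords $K\cap H_j(\theta)$ and $L\cap H_j(\theta)$ then has a {\it rear end} and a {\it front end}, with $D_j\cap H_j(\theta)$ strictly between them. Hence an end of the first chord lies on $\partial L$ exactly when it equals the corresponding end of the second.

For a fixed $x\in\partial K$, consider the function
$$
f_j(t)=\langle x,u(t)\rangle-h_j(t)=\min_{c\in D_j}\langle x-c,u(t)\rangle .
$$
Since $x\notin D_j$, the polar angles of the vectors $x-c$, $c\in D_j$, fill an interval $[\psi,\psi']$ of length less than $\pi$. Put $a_j=\psi'$ and $b_j=\psi+\pi$, so that $0<b_j-a_j\le\pi$. As $\langle v(\varphi),u(t)\rangle=\sin(t-\varphi)$, the function $f_j$ is positive on $(a_j,b_j)$, zero at $a_j$ and $b_j$, and negative on the rest of the period. Thus $x\in H_j(t)$ for exactly two values of $t$ modulo $2\pi$: the point $x$ is the front end of $K\cap H_j(a_j)$ and the rear end of $K\cap H_j(b_j)$.

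Finally, fix $r>0$ such that the closed disks of radius $r$ centered in $D_1\cup D_2$ lie in $K\cap L$. Let $R$ be the larger of the diameters of $K$ and $L$, and let $C=R/r$.

\section{Main results: chord lengths}

In \cite{YZ}, convex bodies $D_1$ and $D_2$ are called {\it admissible} if their support functions are $C^2$, their union is not convex, and they have exactly two common angles modulo $2\pi$. The next theorem therefore contains \cite[Theorem 3.1]{YZ}.

\begin{thm}\label{main}
Let $K,L\subset\R^2$ be convex bodies, and let $D_1,D_2$ be non-empty compact convex sets in the interior of $K\cap L$. Assume that the number of common angles modulo $2\pi$ is finite and not zero. If every line supporting $D_1$ or $D_2$ cuts $K$ and $L$ in chords of the same length, then $K=L$.
\end{thm}

We begin with two lemmas, neither of which uses the equality of the chords. The first compares the ends of two chords.

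\begin{lem}\label{ends}
Let $N$ be $K$ or $L$, and let $x,x'\in\R^2$ and $\delta,\delta'\in\R$. If $y=x+\delta v(\theta)$ and $y'=x'+\delta'v(\theta')$ are the front ends, or the rear ends, of the chords $N\cap H_j(\theta)$ and $N\cap H_{j'}(\theta')$ respectively, then
$$
|\delta-\delta'|\le C\bigl(|x-x'|+\max\{|\delta|,|\delta'|\}\,|\theta-\theta'|\bigr).
$$
In particular, the ends of $N\cap H_j(\theta)$ are Lipschitz functions of $\theta$.
\end{lem}

\begin{proof}
We treat front ends; for rear ends, change the signs of $v$, $\delta$ and $\delta'$. By symmetry we may assume $\delta\le\delta'$. Let $w$ be an outer unit normal to $N$ at $y$, and let $c\in D_j\cap H_j(\theta)$. From $c+rw\in N$ we get $\langle y-c,w\rangle\ge r$, and so $\langle v(\theta),w\rangle\ge r/R=1/C$. Since $y'\in N$,
\begin{align*}
0\ge\langle y'-y,w\rangle
&=\langle x'-x,w\rangle+\delta'\langle v(\theta')-v(\theta),w\rangle+(\delta'-\delta)\langle v(\theta),w\rangle\\
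&\ge-|x-x'|-|\delta'|\,|\theta-\theta'|+(\delta'-\delta)/C .
\end{align*}
For the last assertion, take $x=h_j(\theta)u(\theta)$ and $x'=h_j(\theta')u(\theta')$, and note that $\delta$ and $\delta'$ are then bounded.
\end{proof}

The second lemma constructs the chain of chords.

\begin{lem}\label{chain}
Let $\alpha<\beta$ be consecutive common angles, and let $\theta_0\in(\alpha,\beta)$. There are angles $\theta_0>\theta_1>\theta_2>\cdots$ tending to $\alpha$ such that the lines
$$
\ell_0=H_1(\theta_0),\quad \ell_1=H_2(\theta_1),\quad \ell_2=H_1(\theta_2),\quad \ell_3=H_2(\theta_3),\quad\dots
$$
have the following property. For every $k$, some point $x_k$ is the front end of both $K\cap\ell_k$ and $K\cap\ell_{k+1}$, or the rear end of both.
\end{lem}

\begin{proof}
Let $x\in\partial K$, and let $u(t_0)$ be an outer normal to $K$ at $x$. In the notation of Section 2, both $f_1(t_0)$ and $f_2(t_0)$ are positive, so we can choose both intervals $(a_j,b_j)$ to contain $t_0$. They then lie in $(t_0-\pi,t_0+\pi)$, where $f_j$ is negative outside $[a_j,b_j]$. Since $h_1-h_2=f_2-f_1$, it follows that
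\begin{equation}\label{sign}
\operatorname{sgn}(h_1-h_2)=
\begin{cases}
\operatorname{sgn}(a_1-a_2)&\text{between $a_1$ and $a_2$, inclusive},\\
\operatorname{sgn}(b_2-b_1)&\text{between $b_1$ and $b_2$, inclusive}.
\end{cases}
\end{equation}

Suppose that $h_1>h_2$ on $(\alpha,\beta)$, and let $\theta\in(\alpha,\beta)$. Apply \eqref{sign} to the front end of $K\cap H_1(\theta)$, with $a_1=\theta$. It shows that $a_2<\theta$ and that $[a_2,\theta]$ contains no common angle, so $\alpha<a_2<\theta$. Applied to the rear end of $K\cap H_2(\theta)$, with $b_2=\theta$, it gives $\alpha<b_1<\theta$ in the same way. Thus, for $j=1,2$, the chord $K\cap H_j(\theta)$ shares its front end or its rear end with a chord $K\cap H_{3-j}(\theta')$, where $\alpha<\theta'<\theta$. This conclusion is symmetric in $D_1$ and $D_2$, so it also holds if $h_1<h_2$ on $(\alpha,\beta)$.

Iterating, we obtain angles $\theta_k$ that decrease to some $\theta_\infty\in[\alpha,\beta)$. A limit point of $\{x_k\}$ lies on both $H_1(\theta_\infty)$ and $H_2(\theta_\infty)$. Hence $\theta_\infty$ is a common angle, and $\theta_\infty=\alpha$.
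\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis, there are numbers $s_j(\theta)$ such that
$$
L\cap H_j(\theta)=\bigl(K\cap H_j(\theta)\bigr)+s_j(\theta)v(\theta).
$$
The functions $s_1$ and $s_2$ are continuous by Lemma \ref{ends}, and they agree at common angles. An end of $K\cap H_j(\theta)$ lies on $\partial L$ if and only if $s_j(\theta)=0$.

{\it Step 1.} Let $\alpha<\beta$ be consecutive common angles, and let $\theta_0\in(\alpha,\beta)$. We claim that $s_1(\theta_0)=0$ if and only if $s_1(\alpha)=0$.

Take the chain from Lemma \ref{chain}, and let $\sigma_k$ be the shift $s_j(\theta_k)$ on the line $\ell_k=H_j(\theta_k)$. Then $\sigma_0=s_1(\theta_0)$ and $\sigma_k\to s_1(\alpha)$. Each of the conditions $\sigma_k=0$ and $\sigma_{k+1}=0$ says that $x_k\in\partial L$. So either all the $\sigma_k$ vanish or none does. In particular, $s_1(\theta_0)=0$ implies $s_1(\alpha)=0$.

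Conversely, suppose that $s_1(\alpha)=0$. The points $x_k+\sigma_kv(\theta_k)$ and $x_k+\sigma_{k+1}v(\theta_{k+1})$ are corresponding ends of $L\cap\ell_k$ and $L\cap\ell_{k+1}$, so Lemma \ref{ends} gives
$$
|\sigma_k-\sigma_{k+1}|\le C\max\{|\sigma_k|,|\sigma_{k+1}|\}\,(\theta_k-\theta_{k+1}).
$$
Choose $m$ with $C(\theta_m-\alpha)\le1/2$, and let $M=\sup_{k\ge m}|\sigma_k|$. Since $\sigma_k\to0$, for every $p\ge m$ we have
$$
|\sigma_p|\le\sum_{k\ge p}|\sigma_k-\sigma_{k+1}|\le CM(\theta_p-\alpha)\le M/2 .
$$
Hence $M=0$. Thus all the $\sigma_k$ vanish, and the claim is proved.

{\it Step 2.} Neither of $K$, $L$ lies in the interior of the other, since their chords have equal lengths. So their boundaries meet, and $s_1$ has a zero. This zero lies in an interval $[\alpha,\beta)$ between consecutive common angles. By Step 1, $s_1$ vanishes on all of $[\alpha,\beta)$, and by continuity it vanishes at $\beta$. The same argument now applies to the next interval, and after finitely many intervals we get $s_1\equiv0$. Every point of $\partial K$ is an end of some chord $K\cap H_1(\theta)$, so $\partial K\subset\partial L$ and $K=L$.
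\end{proof}

\begin{rem}
Theorem \ref{main} applies to any two distinct disks neither of which lies in the interior of the other. This includes internally tangent disks, which are not admissible. When $D_1$ and $D_2$ are distinct points, it is the planar case of the theorem of Falconer and Gardner. It says nothing when $D_1=D_2$, or when one of the sets lies in the interior of the other.
\end{rem}

\section{Main results: powers of radial functions}

For each $j$ and each $\theta$ modulo $2\pi$, choose a point of contact $c_j(\theta)\in D_j\cap H_j(\theta)$. For admissible bodies there is only one choice. If $N$ is $K$ or $L$, let $\rho^+_{N,j}(\theta)$ and $\rho^-_{N,j}(\theta)$ be the distances from $c_j(\theta)$ to the front and rear ends of $N\cap H_j(\theta)$. The following is \cite[Theorem 3.3]{YZ} with the smoothness assumption removed.

\begin{thm}\label{powers}
Let $K,L\subset\R^2$ be convex bodies, and let $D_1,D_2$ be convex bodies in the interior of $K\cap L$ that have exactly two common angles modulo $2\pi$ and a non-convex union. Let $i>0$. Then each of the following conditions implies $K=L$:
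\begin{enumerate}
\item[(I)] $(\rho^+_{K,j})^i+(\rho^-_{K,j})^i\equiv(\rho^+_{L,j})^i+(\rho^-_{L,j})^i$ for $j=1,2$;
\item[(II)] $(\rho^+_{K,j})^i-(\rho^-_{K,j})^i\equiv(\rho^+_{L,j})^i-(\rho^-_{L,j})^i$ for $j=1,2$, and $\partial K$ meets $\partial L$.
\end{enumerate}
\end{thm}

\begin{proof}
Under either condition the boundaries meet, and
$$
G_j:=\bigl|(\rho^+_{K,j})^i-(\rho^+_{L,j})^i\bigr|=\bigl|(\rho^-_{K,j})^i-(\rho^-_{L,j})^i\bigr| .
$$
An end of $K\cap H_j(\theta)$ lies on $\partial L$ if and only if $G_j(\theta)=0$. Given a chain from Lemma \ref{chain}, write $g_k=G_j(\theta_k)$, where $\ell_k=H_j(\theta_k)$. As before, either all the $g_k$ vanish or none does.

{\it Step 1.} At one of the common angles, the supporting line $l$ meets $D_1$ and $D_2$ in disjoint sets. Suppose not. Then $D_1\cap D_2$ contains a point $e$. Moreover, every supporting line of $P=\operatorname{conv}(D_1\cup D_2)$ meets $D_1\cup D_2$ in a convex set, so $\partial P\subset D_1\cup D_2$. Each segment from $e$ to $\partial P$ therefore lies in $D_1$ or in $D_2$. Hence $D_1\cup D_2=P$ is convex, a contradiction.

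Choose coordinates in which $l=H_1(0)=H_2(0)$ is the horizontal axis, and let $\beta\in(0,2\pi)$ be the other common angle. Reflection in the vertical axis preserves the hypotheses and replaces $\theta$ by $-\theta$. So what we prove for $\theta\in(0,\beta)$ also holds for $\theta\in(\beta-2\pi,0)$.

Let $p_j$ be the rightmost point of $D_j\cap l$; then $p_1\ne p_2$. Write $c_j(\theta)-p_j=(\xi,\eta)$. From $\langle c_j(\theta)-p_j,u(\theta)\rangle\ge0$ we get $0\le\eta\le\xi\tan\theta$ for $0<\theta<\pi/2$. Thus, as $\theta\downarrow0$, every limit point of $c_j(\theta)$ lies in $D_j\cap l$ and not to the left of $p_j$. Consequently,
\begin{equation}\label{contact}
c_j(\theta)\to p_j\quad\text{and}\quad\eta=o(\theta)\qquad\text{as }\theta\downarrow0 .
\end{equation}

{\it Step 2.} We show that $K\cap l=L\cap l$. A point of $\partial K\cap\partial L$ lies on $H_1(\theta)$ for two values of $\theta$ modulo $2\pi$, so $G_1(\theta_0)=0$ for some $\theta_0\in(\beta-2\pi,\beta)$. If $\theta_0=0$, we are done. Otherwise we may assume $\theta_0\in(0,\beta)$. Along the chain starting at $\theta_0$ we have $K\cap\ell_k=L\cap\ell_k$, and we let $k\to\infty$.

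{\it Step 3.} Suppose that $G_1(\theta_0)\ne0$ for some $\theta_0\in(0,\beta)$, and take the chain starting at $\theta_0$. Let $\rho_k,\rho_k'\in[r,R]$ be the distances from $x_k$ to the points of contact on $\ell_k$ and $\ell_{k+1}$. Let $\rho_k+\delta_k$ and $\rho_k'+\delta_k'$ be the distances from these points of contact to the corresponding ends of $L\cap\ell_k$ and $L\cap\ell_{k+1}$. Then
$$
g_k=\bigl|(\rho_k+\delta_k)^i-\rho_k^i\bigr|\ne0,\qquad
g_{k+1}=\bigl|(\rho_k'+\delta_k')^i-(\rho_k')^i\bigr|\ne0 .
$$
The ends of the chords are Lipschitz in $\theta$, so Step 2 shows that $\delta_k$ and $\delta'_k$ are $O(\theta_k)$. Lemma \ref{ends} with $x=x'=x_k$ gives $\delta_k'/\delta_k\to1$. Writing $\sim$ when the ratio of two sequences tends to $1$, we obtain
\begin{equation}\label{gap}
g_k=O(\theta_k),\qquad g_{k+1}/g_k\sim(\rho_k'/\rho_k)^{i-1}.
\end{equation}
By \eqref{contact}, the distance from $x_k$ to $l$, computed along $\ell_k$ and along $\ell_{k+1}$, equals both $\rho_k\sin\theta_k+o(\theta_k)$ and $\rho_k'\sin\theta_{k+1}+o(\theta_{k+1})$. Hence
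\begin{equation}\label{angle}
\theta_k/\theta_{k+1}\sim\rho_k'/\rho_k .
\end{equation}
Since $\theta_k>\theta_{k+1}$, this gives $\liminf\rho_k'/\rho_k\ge1$. The limit points of $\{x_k\}$ are ends of $K\cap l$, so $|\rho_k'-\rho_k|\to|p_1-p_2|>0$, and in fact $\liminf\rho_k'/\rho_k>1$. Now \eqref{gap} and \eqref{angle} yield
$$
\liminf_{k\to\infty}\frac{g_{k+1}/\theta_{k+1}}{g_k/\theta_k}=\liminf_{k\to\infty}\Bigl(\frac{\rho_k'}{\rho_k}\Bigr)^i>1 .
$$
Thus $g_k/\theta_k\to\infty$, contrary to \eqref{gap}.

We conclude that $K\cap H_1(\theta)=L\cap H_1(\theta)$ for $\theta\in(0,\beta)$. By reflection and continuity this holds for every $\theta$, and so $K=L$.
\end{proof}

\begin{rem}
Theorem \ref{powers} also covers the polygons allowed in \cite[Remark 3.4]{YZ}. At the finitely many angles where $H_j(\theta)$ contains an edge, take $c_j(\theta)=\lim_{t\downarrow\theta}c_j(t)$. The identities in {\rm(I)} and {\rm(II)} extend to these angles by continuity.
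\end{rem}

\end{document}
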